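# Cluster geometry sets the tail: Exact asymptotics of the smeared quantum phase transition in correlated alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a disordered metal, rare regions can order on their own and replace a quantum critical point by a tail of the magnetic phase. The formulas used for this tail in Sr$_{1-x}$Ca$_x$RuO$_3$ rest on optimal-fluctuation estimates. Here we derive the tail rigorously, for independent and for correlated disorder. In local mean-field theory with large rare regions, we obtain the exact exponential rate of the magnetization at every composition in the tail. For $x\to1$ we find a power law with a logarithmic factor and an explicit amplitude. Its exponent is the smallest capacity of a cluster that orders. This law also holds, beyond mean-field theory, in a dissipative Ising model. It shows that the published formula for the exponent is incorrect. We also prove that in a thermally equilibrated alloy, correlations do not change the exponent at all.

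---

Quenched disorder usually leaves a phase transition sharp. Quantum phase transitions of metallic Ising magnets are an exception. Damping by the electrons stops the tunneling of a sufficiently large locally ordered region [1]. Different regions therefore order independently, and the transition is smeared [2].

Demkó *et al.* [3] observed this smearing in Sr$_{1-x}$Ca$_x$RuO$_3$ films. They fitted the low-temperature magnetization with the estimate [4]

$$M\propto\exp\Big[-C_1\frac{(x-x_c)^{2-d/2}}{x(1-x)}\Big],\tag{1}$$

where $x_c$ is the critical composition of the averaged system. They also found numerically that correlations between the Sr and Ca positions enhance the tail.

Svoboda *et al.* [5] extended the estimate to a disorder correlation length $\xi$ by treating volumes $1+a\xi^d$ as independent units. This divides $C_1$ by $1+a\xi^d$. For $x\to1$ they proposed $M\sim(1-x)^\beta$, with the heuristic exponent

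$$\beta=\frac{aL_{\min}^d+a\xi^d}{1+a\xi^d},\tag{2}$$

where $L_{\min}$ is the smallest size that orders. The same theory was then applied to thermally equilibrated alloys [6]. These estimates prescribe the shape of the rare regions and neglect their influence on each other. In this Letter we remove both approximations. Proofs are given in the Supplemental Material.

Let $n_y=1$ if the site $y\in\mathbb Z^d$ holds Sr and $n_y=0$ if it holds Ca, and put $p=1-x$. As in the Fourier filtering method of Refs. [3,5], we set $n_y=1$ when $v_y>u$. Here $v$ is a stationary centered Gaussian field with covariance $C(y)$ and $C(0)=1$. The threshold obeys $\Phi(-u)=p$, where $\Phi$ is the normal distribution function. We assume that the spectral density satisfies $\hat C\ge2\sigma^2>0$, and we treat two classes:

- *Short range:* $\sum_y|C(y)|<\infty$. We then put $\gamma=d$. This includes independent disorder and the choice $C(y)=e^{-|y|^2/2\xi^2}$ of Ref. [5].
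- *Long range:* $\hat C$ is bounded away from $q=0$, and $\hat C(q)\simeq b|q|^{\gamma-d}$ as $q\to0$, with $0<\gamma<d$. This corresponds to correlations decaying as $|y|^{-\gamma}$.

We consider two models of the magnetism. The first is the local mean-field theory of Refs. [3–6],

$$m_y=\tanh\Big[\frac1T\Big(J_ym_y+J_0\sum_{|z-y|=1}m_z\Big)\Big],\tag{3}$$

with $J_0>0$, $J_y=J_h$ on Sr, $J_y=J_l$ on Ca, and $J_h>J_l\ge0$. We take the largest solution. The parameter $T$ measures quantum fluctuations, while the physical temperature is zero. Define

$$x_c=\frac{J_h+2dJ_0-T}{J_h-J_l},\qquad \ell^2=\frac{J_0}{J_h-J_l},\qquad\kappa=\frac{J_0}T,$$

and assume $0<x_c<1$. The length $\ell$ sets the size of the rare regions.

The second model keeps all fluctuations. It is the Ising model on $\mathbb Z^d\times\mathbb Z$ with weight $e^{-\mathcal H/T}$ and

$$\mathcal H=-\sum_{\{y,z\},\tau}J(y-z)S_{y\tau}S_{z\tau}-\sum_{y,\ \tau<\tau'}K_{n_y}(\tau'-\tau)S_{y\tau}S_{y\tau'}.\tag{4}$$

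We assume $0\le J(y)\le c|y|^{-\alpha}$ with $\alpha>d$, and summable kernels $0\le K_0\le K_1$. Ohmic damping corresponds to $K\propto\tau^{-2}$. Here $m_y=\langle S_{y0}\rangle^+$ is taken in the plus state. In both models $M=\mathbb E\,m_0$, where $\mathbb E$ is the disorder average.

Our first result replaces Eq. (1). Call $\varphi$ a *profile* if it is a real, smooth, compactly supported function on $\mathbb R^d$ with $\int\varphi^2=1$. The cost of raising the Sr concentration, averaged with weight $\varphi^2$, by an amount $s>0$ is

$$R(\varphi,s)=\begin{cases}\displaystyle\sup_{t\ge0}\Big[ts-\int\psi(t\varphi^2)\Big]&\text{(short range)},\\[2mm]\displaystyle\inf\Big\{\tfrac12\|h\|_*^2:\int\varphi^2\,[\Phi(h-u)-p]>s\Big\}&\text{(long range)}.\end{cases}$$

In the first line, $\psi(t)=\lim|B|^{-1}\ln\mathbb E\,e^{t\sum_{y\in B}(n_y-p)}$ along growing cubes $B$. For independent disorder, $\psi(t)=\ln(x+pe^t)-pt$. In the second line, $h\in L^{2d/\gamma}$ and $\|h\|_*^2=b^{-1}\int|q|^{d-\gamma}|\hat h|^2\,d^dq/(2\pi)^d$.

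**Theorem 1.** *Consider model (3) in $d\le3$. Fix $\kappa<1/(2d)$ and $x_c<x<1$. Then*

$$\lim_{\ell\to\infty}\ell^{-\gamma}\ln M=-I(x),\qquad I(x)=\inf_\varphi R\Big(\varphi,\ x-x_c+\int|\nabla\varphi|^2\Big),\tag{5}$$

*and $0<I(x)<\infty$. As $x\downarrow x_c$,*

$$I(x)=[D+o(1)]\,\frac{(x-x_c)^{2-\gamma/2}}{V(x)},\qquad D=\inf_f\frac{\big[\int(|\nabla f|^2+f^2)\big]^2}{2\int|q|^{\gamma-d}\,|\widehat{f^2}|^2\,d^dq/(2\pi)^d}.\tag{6}$$

*Here $V=\sum_y\mathrm{Cov}(n_0,n_y)$ for short-range disorder and $V=b\,\Phi'(u)^2$ for long-range disorder.*

For independent disorder $V=x(1-x)$, so Eq. (1) is the leading term of Eq. (5) near $x_c$. For $\gamma=d$ one has $D=\frac12\int Q^4$, where $Q$ is the ground state of $-\Delta Q+Q=Q^3$. The known value of this integral in three dimensions [7] gives $C_1\simeq37.8\,\ell^3$.

Short-range correlations replace $x(1-x)$ by the zero-wavevector structure factor $V$, which diffuse scattering can measure. Long-range correlations change the power of $x-x_c$. Within the short-range class, increasing $C$ pointwise can only lower $I(x)$, at every $x>x_c$. This proves, for the exponential rate, the enhancement seen numerically in Ref. [3].

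The powers in Eq. (6), and its variational constant, are familiar from saddle-point theories of band tails in Gaussian potentials [8,9]. The enhanced probability of rare regions under long-range correlations was derived in Ref. [10]. Theorem 1 concerns the nonlinear order parameter of a binary alloy, and it holds throughout the tail.

What happens at the end of the tail, where the ordered regions have a fixed, finite size? We now fix all couplings and let $x\to1$. A finite set $F$ is *frozen* if $m$ does not vanish identically when $F$ is filled with Sr and every other site with Ca. Define its capacity by

$$\mathrm{cap}(F)=\max_{e\ge0}\Big[2\sum_{y\in F}e_y-\sum_{y,z\in F}e_yC(y-z)e_z\Big].\tag{7}$$

The maximizing charge $e$ is unique, and we denote its support by $E(F)$.

We assume that pure Ca is nonmagnetic and that some finite set is frozen. In model (3) this is automatic. In model (4) it is the premise of the smearing scenario [1,2]. It holds, for example, for a strong inverse-square kernel $K_1$ [11] with weak $J$ and $K_0$. Let $N_c$ be the least number of sites in a frozen set.

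**Theorem 2.** *Consider either model in any dimension, under the assumption just made. Exclude a countable set of values of $T$, which does not depend on the disorder distribution. Then the minimum*

$$\beta=\min_{F\ \mathrm{frozen}}\mathrm{cap}(F)$$

*is attained. Let $k$ be the least value of $|E(F)|$ among the minimizers. As $x\to1$,*

$$M=[\mathcal A+o(1)]\,(1-x)^\beta\,\big|4\pi\ln(1-x)\big|^{(\beta-k)/2},\tag{8}$$

*where $0<\mathcal A<\infty$ is given by Eq. (S9).*

For independent disorder $\beta=k=N_c$, which confirms the power law of Ref. [4]. With correlations, the cheapest fluctuation pushes the field to the threshold on the $k$ charged sites, and these carry the rest of the cluster with them. Increasing $C$ pointwise can only lower $\beta$. If $C>0$ everywhere and $N_c\ge2$, then $\beta<k$, so the tail is never a pure power law.

That a capacity governs the probability for a Gaussian field to be high on a *given* set is known [12,13]. Our main step is to show that finitely many cluster shapes control the magnetization of the infinite interacting system.

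We can now test Eq. (2). For $C(y)=e^{-|y|^2/2\xi^2}$, Theorem 2 yields

$$\beta=1+\frac{r_*^2}{\xi^2}+O(\xi^{-4}),\tag{9}$$

where $r_*$ is the radius of the smallest ball containing a frozen set. In three dimensions, Eq. (2) gives $\beta-1\propto\xi^{-3}$ instead. When $N_c\ge2$, no choice of $a$ and $L_{\min}$ repairs this. The discrepancy is larger for the equilibrated alloys of Ref. [6].

**Theorem 3.** *In the setting of Theorem 2, let $n$ instead be a translation-invariant Gibbs state of a lattice gas with density $1-x$. Keep its bounded finite-range interaction and its positive annealing temperature fixed. Then $M/(1-x)^{N_c}$ stays between two positive constants as $x\to1$.*

Clustering in such an alloy changes only the prefactor of the power law. The variable exponent of Ref. [5] is thus a property of Gaussian thresholding, and it is not a general consequence of short-range correlations.

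In summary, we have determined the exponential rate of the whole magnetization tail in local mean-field theory, and the full leading asymptotics of its end in both models. The results are asymptotic. In particular, the large parameter behind Eq. (8) is $u\simeq|2\ln(1-x)|^{1/2}$, so Eq. (2) may still serve as a fit at moderate $x$. We have not treated the Curie temperature, and Theorem 1 remains open for model (4).

---

## Supplemental Material

The letter $c$ denotes positive constants that may change from line to line. We write $B_L=[-L,L]^d\cap\mathbb Z^d$ and $\delta=x-x_c$, and we identify a configuration $n$ with its set of Sr sites.

### Spectral bounds for the mean-field model

Equation (3) reads $m=\tanh(\mathcal Tm)$ with

$$\mathcal T=1+\kappa H,\qquad H=\Delta+\ell^{-2}(n-p-\delta),$$

where $\Delta$ is the lattice Laplacian. The matrix $\mathcal T$ is symmetric and has nonnegative entries. The largest solution is the decreasing limit of the iterates started from $m\equiv1$. Let $\lambda(B)$ be the top eigenvalue of $H$ restricted to a box $B$.

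Suppose $\lambda(B)>0$. Let $f\ge0$ be the eigenfunction, extended by zero, with $\max f=1$. If $\operatorname{artanh}a\le[1+\kappa\lambda(B)]a$, then $af\le\tanh(\mathcal Taf)$, so all iterates stay above $af$. Hence

$$\max_Bm\ge c\min\{1,\lambda(B)^{1/2}\}.\tag{S1}$$

In the other direction, $m\le\mathcal Tm$. Walks of $L$ steps from the origin stay in $B_L$, so the Cauchy–Schwarz inequality gives

$$m_0\le\sum_z(\mathcal T^L)_{0z}m_z,\qquad\sum_z(\mathcal T^L)_{0z}\le|B_L|^{1/2}[1+\kappa\lambda(B_L)]^L.\tag{S2}$$

### Probability of a concentration fluctuation

For a profile $\varphi$, put $X(\varphi)=\ell^{-d}\sum_y\varphi^2(y/\ell)(n_y-p)$.

**Lemma 1.** *For $0<\theta<s$, all limit points of $\ell^{-\gamma}\ln\mathbb P(X(\varphi)>s)$ lie between $-R(\varphi,s+\theta)$ and $-R(\varphi,s-\theta)$.*

*Proof for short-range disorder.* Arrange cubes of side $L$ periodically, separated by corridors of width $\lfloor\sqrt L\rfloor$. On a finite union $U$ of these cubes, let $\mathbb P_L$ be the law that makes the cubes independent and keeps their marginals.

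The two covariance matrices have spectrum in $[2\sigma^2,\sum|C|]$. They differ in norm by at most $\epsilon=L^{-1}+\sum_{|y|>\sqrt L}|C(y)|$. The logarithms of the two densities therefore differ by at most $c\epsilon(|U|+|v|^2)$. For large $L$, the event $|v|^2>|U|/\sqrt\epsilon$ has probability at most $e^{-|U|/(c\sqrt\epsilon)}$ under either law. Thus every function $0\le\Psi\le1$ of the field on $U$ obeys

$$\mathbb E\,\Psi\le e^{c\sqrt\epsilon|U|}\,\mathbb E_L\Psi+e^{-|U|/(c\sqrt\epsilon)},\tag{S3}$$

and the same holds with the two laws exchanged.

Let $\psi_L(t)$ be $\ln\mathbb E\,e^{t\sum(n_y-p)}$ for one cube, divided by the volume of a period. Apply (S3) to $\Psi=e^{t\sum_U(n_y-1)}\ge e^{-t|U|}$. The corridors have volume fraction $O(L^{-1/2})$, so $\psi(t)$ exists for $t\ge0$ and $\psi_L\to\psi$. The convergence is locally uniform because these functions are 1-Lipschitz.

Dropping the corridors changes $X$ by $O(L^{-1/2})$. Under $\mathbb P_L$, independence gives

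$$\ell^{-d}\ln\mathbb E_L\,e^{t\ell^dX}\to\int\psi_L(t\varphi^2).$$

This limit is nonnegative, finite and differentiable for all real $t$. By the Gärtner–Ellis theorem [14], $X$ obeys a large deviation principle whose rate $R_L$ is the Legendre transform of the limit.

Pointwise convergence gives $\liminf_LR_L(s')\ge R(\varphi,s')$ for $s'>0$. Conversely, suppose $R(\varphi,s+\theta)<\infty$. Then $t(s+\theta/2)-\int\psi(t\varphi^2)$ is negative at some $t_0>0$, and for large $L$ the same holds with $\psi_L$. By concavity, the supremum defining $R_L(s+\theta/2)$ is attained in $[0,t_0]$. Hence $\limsup_LR_L(s+\theta/2)\le R(\varphi,s+\theta)$. Now apply (S3) with $|U|\asymp\ell^d$, and let first $\ell$ and then $L$ tend to infinity.

*Proof for long-range disorder.* The mechanism is a smooth shift of the field, as found by Bolthausen and Deuschel for the free field [15]. Fix a cutoff $\Lambda\ge1$. Let $h_\Lambda$ be the smooth stationary Gaussian field on $\mathbb R^d$ with spectral density $b|q|^{\gamma-d}$ on $|q|\le\Lambda$ and zero elsewhere. Choose $\epsilon_\ell\to0$ such that

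$$\big|\hat C(q)-\sigma^2-b|q|^{\gamma-d}\big|\le\epsilon_\ell\, b|q|^{\gamma-d}\quad\text{for }|q|\le\Lambda/\ell.$$

We can then split $v$ into three independent fields,

$$v_y=\sigma w_y+h^\ell(y/\ell)+Z_y,\qquad h^\ell=\sqrt{1-\epsilon_\ell}\;\ell^{-\gamma/2}h_\Lambda,$$

where $w$ is white noise. The spectral density of $Z$ is at most $2\epsilon_\ell b|q|^{\gamma-d}$ for $|q|\le\Lambda/\ell$, and at most $c(\ell/\Lambda)^{d-\gamma}$ elsewhere. Bounding the first part by its trace shows that, for large $\ell$, the covariance of $Z$ on the $O(\ell^d)$ relevant sites has norm at most $c(\ell/\Lambda)^{d-\gamma}$.

By Hoeffding's inequality, $X$ lies within $\theta/4$ of its average over $w$, except with probability $2e^{-c\theta^2\ell^d}$. That average is a function of $Z$ with Lipschitz constant $c\ell^{-d/2}$. By Gaussian concentration, it lies within $\theta/4$ of its average over $Z$, except with probability $2\exp(-c\theta^2\Lambda^{d-\gamma}\ell^\gamma)$.

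The variance of $\sigma w_y+Z_y$ tends to one. The double average therefore equals

$$\mathcal G(h^\ell)+o(1)\,(1+\|h^\ell\|_{C^1}),\qquad\mathcal G(h)=\int\varphi^2[\Phi(h-u)-p].$$

The norm is taken on a ball containing the support of $\varphi$.

By Schilder's theorem for Gaussian measures [14], $h^\ell$ obeys a large deviation principle in $C^1$ at speed $\ell^\gamma$. Its good rate function is the least value of $\frac12\|h\|_*^2$ among extensions with spectrum in $|q|\le\Lambda$. The $o(1)$ term is thus negligible at this speed.

Finally, $\mathcal G$ is continuous in $C^1$. It is also continuous in $\|\cdot\|_*$, by the Sobolev inequality $\|h\|_{2d/\gamma}\le c\|h\|_*$. Truncating the spectrum of $h$ lowers its norm and approximates it as $\Lambda\to\infty$. Letting $\Lambda\to\infty$ gives both bounds. ∎

**Lemma 2.** *For short-range disorder, $|\psi(t)-Vt^2/2|\le ct^3$ for all $t\ge0$, with $c$ independent of $x$.*

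*Proof.* The sum $V$ is bounded because $|\mathrm{Cov}(n_0,n_y)|\le|C(y)|$. Since $0\le\psi(t)\le t$, it suffices to treat small $t$.

Now split $v=\sigma w+Z$. On a cube of $N$ sites, $Z$ is the image of a standard normal vector $\eta$ under a matrix of bounded norm. With $\pi_y=\Phi((Z_y-u)/\sigma)$,

$$\mathbb E\,e^{t\sum n_y}=\mathbb E\,e^{G},\qquad G(\eta)=\sum_y\ln[1+(e^t-1)\pi_y].$$

We have $|\nabla G|\le ct\sqrt N$ and $\|\nabla^2G\|\le ct$.

The Gaussian covariance identity [16] states that $\mathrm{Cov}(G,\Psi)=\mathbb E[Y\cdot\nabla\Psi]$, where

$$Y(\eta)=\int_0^1\mathbb E_{\eta'}\nabla G\big(a\eta+\sqrt{1-a^2}\,\eta'\big)\,da$$

and $\eta'$ is an independent copy of $\eta$. Hence $\Gamma=Y\cdot\nabla G$ has mean $\mathrm{Var}\,G$ and Lipschitz constant $ct^2\sqrt N$. Let $\mathbb E_s$ be the expectation tilted by $e^{sG}$, with $0\le s\le1$. Taking $\Psi=e^{sG}$ gives

$$\frac d{ds}\ln\mathbb E\,e^{sG}=\mathbb E\,G+s\,\mathbb E_s\Gamma.$$

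For small $t$, the potential of the tilted measure has Hessian at least $1/2$. The Brascamp–Lieb inequality [17] then gives $\mathrm{Var}_s\Psi\le2\mathbb E_s|\nabla\Psi|^2$. Therefore $|\frac d{ds}\mathbb E_s\Gamma|=|\mathrm{Cov}_s(\Gamma,G)|\le ct^3N$, and

$$\ln\mathbb E\,e^G=\mathbb E\,G+\tfrac12\mathrm{Var}\,G+O(t^3N).$$

The function $G-t\sum\pi_y$ equals $\frac12t^2\sum\pi_y(1-\pi_y)+O(t^3N)$. Its Lipschitz constant is at most $ct^2\sqrt N$, so its variance is $O(t^4N)$. By the law of total variance, the right side above equals $tpN+\frac12t^2\mathrm{Var}\sum n_y+O(t^3N)$. Divide by $N$ and let $N\to\infty$. ∎

### Proof of Theorem 1

*Continuity of the rate.* Keep the disorder distribution fixed, and write $\mathcal I(s)=\inf_\varphi R(\varphi,s+\|\nabla\varphi\|_2^2)$. Then $I(x)=\mathcal I(\delta)$, and $\mathcal I$ is nondecreasing.

The cost $R(\varphi,s)$ is finite for $s<x$. In the long-range case, take $h$ large on the support of $\varphi$. In the short-range case, Jensen's inequality gives $\mathbb P(B\subset n)=\mathbb E\prod_B\pi_y\ge e^{-c|B|}$, so $\psi(t)\ge xt-c$. Choosing a wide profile shows that $\mathcal I$ is finite on $(0,x)$.

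Next,

$$R(\varphi,s)\ge c\,s^2\,\|\nabla\varphi\|_2^{-\gamma}.\tag{S4}$$

In the short-range case this follows from $\psi(t)\le ct^2$ and the Gagliardo–Nirenberg inequality $\int\varphi^4\le c\|\nabla\varphi\|_2^d$. In the long-range case, the Hölder, Sobolev and Gagliardo–Nirenberg inequalities give $\mathcal G(h)\le c\|h\|_*\|\nabla\varphi\|_2^{\gamma/2}$.

Since $\gamma<4$, (S4) implies $\mathcal I>0$. It also shows that near-minimizers have $\|\nabla\varphi\|_2^2\ge c_0>0$, locally uniformly in $s$. Dilating a profile by a factor $a$ multiplies $R$ at fixed $s$ by $a^\gamma$, and it multiplies $\|\nabla\varphi\|_2^2$ by $a^{-2}$. Hence

$$\mathcal I\big(s+c_0(1-a^{-2})\big)\le a^\gamma\,\mathcal I(s)\qquad(a>1),$$

so $\mathcal I$ is continuous on $(0,x)$.

*Lower bound on $M$.* For $f_y=\ell^{-d/2}\varphi(y/\ell)$,

$$\ell^2\langle f,Hf\rangle=X(\varphi)-\delta-\|\nabla\varphi\|_2^2+o(1).$$

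If $X(\varphi)>\delta+\theta+\|\nabla\varphi\|_2^2$, then (S1) gives $\max m\ge c/\ell$ in a box of $O(\ell^d)$ sites. By stationarity, $M$ is at least $c\ell^{-d-1}$ times the probability of this event. Lemma 1 gives $\liminf\ell^{-\gamma}\ln M\ge-\mathcal I(\delta+2\theta)$.

*Upper bound on $M$.* Fix $\theta<\delta/5$. Choose a cutoff $\chi$ supported in $B_{a\ell}$, with $\sum\chi^2=1$ and $\sum(\nabla\chi)^2\le c/(a\ell)^2$. Its translates $\chi^j$ satisfy the localization identity

$$\sum_j\langle\chi^jf,H\chi^jf\rangle=\langle f,Hf\rangle-\sum_{\langle yz\rangle}f_yf_z\sum_j(\chi^j_y-\chi^j_z)^2.$$

For a large fixed $a$, it follows that

$$\lambda(B_L)\le\max_j\lambda(B_{a\ell}+j)+\theta/\ell^2,$$

where the maximum runs over the boxes meeting $B_L$. Take $L=\lceil\ell^{d+3}\rceil$. If all these boxes have $\lambda\le-2\theta/\ell^2$, then (S2) gives $m_0\le e^{-c\ell^{d+1}}$. Therefore

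$$M\le e^{-c\ell^{d+1}}+cL^d\;\mathbb P\big(\lambda(B_{a\ell})>-2\theta/\ell^2\big).$$

On the last event, some normalized $f$ supported in $B_{a\ell}$ satisfies

$$\sum_yf_y^2(n_y-p)>\delta-2\theta+\ell^2\sum(\nabla f)^2.$$

In particular $\ell^2\sum(\nabla f)^2\le1$.

Interpolate the values $\ell^{d/2}f_y$ multilinearly between the points $y/\ell$. The resulting function is supported in a fixed cube and has gradient energy at most $\ell^2\sum(\nabla f)^2$. It lies within $O(1/\ell)$ in $L^2$ of the corresponding step function. By Rellich's theorem, we can choose fine finite $L^2$-nets in finitely many closely spaced sublevel sets of the gradient energy. This gives a finite list of profiles, independent of $f$ and of large $\ell$, one of which obeys

$$\sum_y|f_y^2-\ell^{-d}\varphi^2(y/\ell)|\le\theta,\qquad\|\nabla\varphi\|_2^2\le\ell^2\sum(\nabla f)^2+\theta.$$

For this profile, $X(\varphi)>\delta-4\theta+\|\nabla\varphi\|_2^2$. A union bound and Lemma 1 give $\limsup\ell^{-\gamma}\ln M\le-\mathcal I(\delta-5\theta)$. Letting $\theta\to0$ proves Eq. (5).

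*Expansion for short-range disorder.* The quantity $V\ge\mathbb E\,\pi_0(1-\pi_0)$ is bounded below near $x_c$. Substitute $\sqrt t\,\varphi(r)=(\delta/V)^{1/2}f(\sqrt\delta\,r)$. By Lemma 2,

$$t(\delta+\|\nabla\varphi\|_2^2)-\int\psi(t\varphi^2)=\frac{\delta^{2-d/2}}V\Big[\|f\|_{H^1}^2-\frac12\int f^4+O(\delta)\int f^6\Big].$$

The rate $I$ is the infimum, over rays in $f$, of the supremum of this expression along the ray.

Every ray meets the sphere $\|f\|_{H^1}^2=2D$. On that sphere $\int f^4\le2D$, and $\int f^6\le c$ because $d\le3$. The bracket there is at least $D-O(\delta)$.

Conversely, take a near-minimizer in Eq. (6), scaled so that $\|f\|_{H^1}^2=\int f^4=2D'$ with $D'$ close to $D$. Along $\sqrt s\,f$, the bracket is concave in $s$ and equals $D'(2s-s^2)+O(\delta s^3)$. It is negative at $s=3$, so its supremum is $D'+O(\delta)$.

*Expansion for long-range disorder.* Substitute $\varphi(r)=\delta^{d/4}f(\sqrt\delta\,r)$ and $h(r)=\delta\,g(\sqrt\delta\,r)/\Phi'(u)$. The cost becomes $\delta^{2-\gamma/2}\|g\|_*^2/[2\Phi'(u)^2]$.

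We have $|\Phi(h-u)-p-\Phi'(u)h|\le c|h|^{4/3}$. The Hölder and Sobolev inequalities give $\int f^2|g|^{4/3}\le c\|g\|_*^{4/3}\|f\|_{H^1}^2$. The constraint therefore becomes

$$\int f^2g>\big[1+O(\delta^{1/3}\|g\|_*^{4/3})\big]\|f\|_{H^1}^2.$$

Without the error term, duality shows that the infimum of $\frac12\|g\|_*^2$ is $D/b$. A pair $(f,g)$ admissible for this limiting problem remains admissible for small $\delta$. This gives the upper bound and lets us restrict to bounded $\|g\|_*$. For such $g$, multiplication by $1+O(\delta^{1/3})$ removes the error term, which gives the lower bound. ∎

### Reduction to finitely many clusters

In both models, $m_y(n)$ is translation covariant and nondecreasing in $n$. It is also a decreasing limit of functions of finitely many occupations. For model (4), these facts follow from Griffiths' inequalities.

It follows that $m_y$ is continuous, in the product topology, at every finite configuration $A$. Indeed, it is upper semicontinuous, and configurations converging to $A$ eventually contain $A$.

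Call a finite set $A$ *screened* if there are a box $B$ and a kernel $W\ge0$ such that

$$\sum_zW(z)\le\tfrac12,\qquad W(z)\le c(1+|z|)^{-\alpha},\qquad m_0(n)\le\sum_zW(z)m_z(n)\tag{S5}$$

for every $n$ that agrees with $A$ on $B$. For model (3) we take $\alpha=d+1$.

**Lemma 3.** *Outside a countable set of values of $T$, every finite set is frozen or screened.*

*Proof.* It suffices to show that each finite $A$ has at most one exceptional $T$.

In model (3), consider the top of the spectrum of $H$ for the configuration $A$. If it is positive, $A$ is frozen by (S1). If it is negative, $A$ is screened by (S2) with large $L$. It vanishes for exactly one $T$.

For model (4) we adapt the argument of Duminil-Copin and Tassion [18] to an inhomogeneous system. Let $J_{ij}$ denote the couplings between space-time points, and let $o=(0,0)$. For a finite set $\Sigma\ni o$, with free boundary conditions, put

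$$\rho(\Sigma)=\frac1T\sum_{i\in\Sigma,\,j\notin\Sigma}J_{ij}\langle S_oS_i\rangle_\Sigma.$$

The Simon–Lieb inequality [18,19], valid for arbitrary ferromagnetic pair couplings, states that

$$\langle S_o\rangle^+\le\frac1T\sum_{i\in\Sigma,\,j\notin\Sigma}J_{ij}\langle S_oS_i\rangle_\Sigma\langle S_j\rangle^+.$$

Its coefficients depend only on the occupations in the spatial projection of $\Sigma$. If $\rho(\Sigma)\le1/2$ for some $\Sigma$, grouping the terms by the spatial position of $j$ gives (S5).

Suppose instead that $\rho(\Sigma)>1/2$ for all $\Sigma$ at $T=T_0$. By Griffiths' inequality, the same holds for $T<T_0$. In a finite volume with plus boundary conditions, use the random-cluster representation [20], with bond variables $\omega_{ij}$ and parameters $p_{ij}=1-e^{-2J_{ij}/T}$. Then $\mu=\langle S_o\rangle$ is the probability of the event $\mathcal O$ that $o$ is connected to the exterior, and

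$$\frac{d\mu}{d(1/T)}=\sum_{\{i,j\}}\frac{2J_{ij}}{p_{ij}}\,\mathrm{Cov}(\omega_{ij},\mathbf 1_{\mathcal O}).$$

Opening a bond stochastically increases the other bonds. The covariance is therefore at least $P(ij\text{ open})\,P(ij\text{ closed and pivotal})$. Moreover, $P(ij\text{ open})\ge p_{ij}/2$.

Condition on the set $\Sigma\ni o$ of points not connected to the exterior. The bonds inside $\Sigma$ then have the free law. A bond from $i\in\Sigma$ to $j\notin\Sigma$ is closed, and it is pivotal with conditional probability $\langle S_oS_i\rangle_\Sigma$. Hence

$$\frac{d\mu}{d(1/T)}\ge\frac T2(1-\mu).$$

Integration gives $\mu\ge1-(T/T_0)^{1/2}$, uniformly in the volume. So a set that is not screened at $T_0$ is frozen at every $T<T_0$. ∎

From now on, $T$ is not exceptional.

**Lemma 4.** *For every $N$ there is a finite family $\mathcal F$ of finite sets, each frozen or with more than $N$ sites, and a summable function $g>0$, such that for all $n$ and $y$*

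$$m_y(n)\le U_y(n):=\sum_{F\in\mathcal F}\sum_jg(y-j)\,\mathbf 1\{F+j\subset n\}.\tag{S6}$$

*Proof.* The non-frozen sets with at most $N$ sites form a compact set in the product topology. Indeed, a limit of such sets is contained in one of them, so it is not frozen either. By Lemma 3, the open neighborhoods on which (S5) holds cover this compact set. Choose a finite subcover, and a box $B$ containing all its boxes. Let $\mathcal F$ consist of the subsets of $B$ that are frozen or have more than $N$ sites.

If no $F+y$ with $F\in\mathcal F$ lies in $n$, then $(n-y)\cap B$ belongs to the compact set. Hence $m_y\le\sum_zW(z-y)m_z$ for one of finitely many kernels $W$.

Put $g(y)=(1+|y|/L)^{-\alpha}$. We claim that for large $L$,

$$\sum_zW(z-y)g(z)\le g(y)$$

for all $y$ and all these kernels. Choose $\epsilon$ with $(1-\epsilon)^{-\alpha}=3/2$. The terms with $|z-y|\le\epsilon(L+|y|)$ contribute at most $\frac34g(y)$. In the other terms $W\le cL^{-\alpha}g(y)$, while $\sum g\le cL^d$. Since $\alpha>d$, the claim follows.

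If some $F+y$ lies in $n$, then $m_y\le1\le U_y$. At every other site,

$$m_y-U_y\le\sum_zW(z-y)(m_z-U_z)\le\tfrac12\sup_z(m_z-U_z)_+.$$

The supremum is finite, so it must vanish. ∎

Averaging (S6) and using monotonicity, we obtain

$$c_{F_0}\,\mathbb P(F_0\subset n)\le M\le c\sum_{F\in\mathcal F}\mathbb P(F\subset n)\tag{S7}$$

for every frozen $F_0$. This holds for every stationary disorder distribution, with constants that do not depend on it.

### Proof of Theorems 2 and 3

Fix a nonempty finite set $F$, with charge $e$, support $E=E(F)$ and potential $h=C*e$. The optimality conditions in Eq. (7) are $h\ge1$ on $F$ and $h=1$ on $E$. Thus $e=C_E^{-1}\mathbf 1$ is determined by $E$, where $C_E$ is the covariance matrix on $E$. Also $\mathrm{cap}(F)=\sum e_y=\langle e,Ce\rangle$.

We use the standard scaling for multivariate Gaussian tails [12]. Let $\zeta=v-C_{\cdot E}C_E^{-1}v_E$. This field is independent of $v_E$ and is nondegenerate off $E$. Substitute $v_E=u\mathbf 1+t/u$ with $t\in(0,\infty)^E$. The density of $t$ is

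$$\frac{u^{-|E|}e^{-\mathrm{cap}(F)u^2/2}}{(2\pi)^{|E|/2}\sqrt{\det C_E}}\exp\Big(-e\cdot t-\frac{t\cdot C_E^{-1}t}{2u^2}\Big).$$

At fixed $t$ we have $v=uh+\zeta+O(1/u)$. As $u\to\infty$, the configuration $n$ therefore converges almost surely to

$$A_E=E\cup\{h>1\}\cup\{h=1,\ \zeta>0\}.$$

This set is finite because $C(y)\to0$, and it contains $F$ with positive probability. Let $\Psi$ be bounded and continuous at finite configurations containing $F$. Dominated convergence gives

$$u^{|E|}e^{\mathrm{cap}(F)u^2/2}\,\mathbb E[\Psi(n);F\subset n]\to\frac{\mathbb E[\Psi(A_E);F\subset A_E]}{(2\pi)^{|E|/2}\sqrt{\det C_E}\,\prod_{y\in E}e_y}.\tag{S8}$$

A constant trial charge gives $\mathrm{cap}(F)\ge|F|^2/\sum_{y,z\in F}C(y-z)$. Since $C(y)\to0$, this tends to infinity with $|F|$, uniformly in the shape. Choose $N$ so large that every set with more than $N$ sites has a larger capacity than one fixed frozen set, and apply Lemma 4.

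Order the pairs $(\mathrm{cap}(F),|E(F)|)$ lexicographically. By (S7), and (S8) with $\Psi=1$, the least pair in $\mathcal F$ is at most the pair of any frozen set. By the choice of $N$, it belongs to a frozen set. Hence the minimum defining $\beta$ is attained, and the least pair is $(\beta,k)$. Call the frozen sets with this pair *optimal*. We have shown that $M\asymp u^{-k}e^{-\beta u^2/2}$.

To find the amplitude, use (S6) to write

$$M=\sum_{F\in\mathcal F}\sum_jg(j)\;\mathbb E\Big[\frac{m_0}{U_0};\,F+j\subset n\Big].$$

The ratio $m_0/U_0$ is at most one, and it is continuous at finite configurations containing $F+j$. Since $g$ is summable, we may apply (S8) term by term. After multiplication by $u^ke^{\beta u^2/2}$, only optimal sets survive.

Let $E$ be the support of an optimal set, with charge $e$ and potential $h$. Let $F'\subset\{h\ge1\}$ be a translate of a member of $\mathcal F$, with charge $e'$. Then $\langle e',Ce\rangle\ge\sum e'_y=\mathrm{cap}(F')$, so

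$$\langle e-e',C(e-e')\rangle\le\beta-\mathrm{cap}(F')\le0.$$

Thus $e'=e$, and $F'$ is optimal with support $E$.

This has two consequences. First, every optimal support occurs in the sum, because by (S6) every frozen set contains a translate of a member of $\mathcal F$. Second, the weights $g(j)\mathbf 1\{F+j\subset A_E\}$ of the terms with support $E$ add up to exactly $U_0(A_E)$, which cancels the denominator. Hence $u^ke^{\beta u^2/2}M\to(2\pi)^{-k/2}\mathcal A$, where

$$\mathcal A=\sum_E\frac{\mathbb E\,m_0(A_E)}{\sqrt{\det C_E}\,\prod_{y\in E}e_y}.\tag{S9}$$

The sum runs over the distinct supports of optimal sets, with translates counted separately. The two-sided bound above shows that $0<\mathcal A<\infty$. Finally, $e^{-u^2/2}\simeq\sqrt{2\pi}\,up$ and $u^2\simeq2|\ln p|$ give Eq. (8). ∎

For Theorem 3, consider the conditional probability of $n_y=1$ given all other occupations. Since the interaction is bounded and of finite range, this probability varies by at most a fixed factor. It therefore lies between $p/c$ and $cp$. Hence $(p/c)^{|F|}\le\mathbb P(F\subset n)\le(cp)^{|F|}$, and (S7) with $N=N_c$ completes the proof. ∎

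### Dependence on the correlations

*Monotonicity.* Expand

$$\mathbb E\,e^{t\sum_Bn_y}=\sum_{F\subset B}(e^t-1)^{|F|}\,\mathbb P(F\subset n).$$

Slepian's inequality [21] states that each probability on the right is nondecreasing in the off-diagonal covariances. So $\psi$ is nondecreasing in $C$, and $I$ is nonincreasing. The monotonicity of $\beta$ is immediate from Eq. (7).

*The logarithmic factor.* Suppose $C>0$ and $N_c\ge2$. A unit charge on one site has potential below one at every other site, so $k\ge2$. The condition $h=1$ on $E$ then forces $e_y<1$ for each $y\in E$. Hence $\beta=\sum e_y<k$.

*Equation (9).* Optimizing the total charge in Eq. (7) gives $1/\mathrm{cap}(F)=\min_\nu\langle\nu,C\nu\rangle$, where $\nu$ ranges over probability measures on $F$. For $C(y)=e^{-|y|^2/2\xi^2}$ and fixed $F$,

$$\langle\nu,C\nu\rangle=1-\xi^{-2}\min_{z\in\mathbb R^d}\sum_y\nu_y|y-z|^2+O(\xi^{-4}).$$

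By the minimax theorem, the maximum over $\nu$ of the minimum over $z$ is $r_F^2$, where $r_F$ is the radius of the smallest ball containing $F$. So $\mathrm{cap}(F)=1+r_F^2/\xi^2+O(\xi^{-4})$.

A set containing two points at distance $L$ has capacity at least $1+\tanh(L^2/4\xi^2)$. The minimizers therefore have bounded diameter as $\xi\to\infty$. Only finitely many shapes compete, and Eq. (9) follows. ∎

---

[1] A. J. Millis, D. K. Morr, and J. Schmalian, Phys. Rev. Lett. **87**, 167202 (2001).

[2] T. Vojta, Phys. Rev. Lett. **90**, 107202 (2003); J. A. Hoyos and T. Vojta, *ibid.* **100**, 240601 (2008).

[3] L. Demkó *et al.*, Phys. Rev. Lett. **108**, 185701 (2012), arXiv:1202.3810.

[4] F. Hrahsheh, D. Nozadze, and T. Vojta, Phys. Rev. B **83**, 224402 (2011).

[5] C. Svoboda, D. Nozadze, F. Hrahsheh, and T. Vojta, Europhys. Lett. **97**, 20007 (2012).

[6] D. Nozadze, C. Svoboda, F. Hrahsheh, and T. Vojta, arXiv:1212.5962.

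[7] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983). For $\int Q^4\approx75.6$ in $d=3$, see E. Brézin and G. Parisi, J. Stat. Phys. **19**, 269 (1978).

[8] B. I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966); J. Zittartz and J. S. Langer, *ibid.* **148**, 741 (1966).

[9] S. John and M. J. Stephen, J. Phys. C **17**, L559 (1984).

[10] A. K. Ibrahim, H. Barghathi, and T. Vojta, arXiv:1407.5084.

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).

[12] E. Hashorva and J. Hüsler, Ann. Inst. Stat. Math. **55**, 507 (2003).

[13] R. J. Adler, E. Moldavskaya, and G. Samorodnitsky, arXiv:1204.0206; A. Chakrabarty and G. Samorodnitsky, arXiv:1605.03064.

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998); J.-D. Deuschel and D. W. Stroock, *Large Deviations* (Academic Press, 1989).

[15] E. Bolthausen and J.-D. Deuschel, Ann. Probab. **21**, 1876 (1993).

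[16] S. G. Bobkov, F. Götze, and C. Houdré, Bernoulli **7**, 439 (2001).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[18] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016), arXiv:1502.03050.

[19] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[20] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[21] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).
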